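\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\subjclass{20C20, 20C11, 20C33}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\CO{{\mathcal O}}\def\CF{{\mathcal F}}\def\CG{{\mathcal G}}
\def\CV{{\mathcal V}}\def\CR{{\mathcal R}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\F{{\mathbb F}}
\def\Irr{\mathrm{Irr}}\def\IBr{\mathrm{IBr}}\def\Pic{\mathrm{Pic}}
\def\Ind{\mathrm{Ind}}\def\Res{\mathrm{Res}}\def\Tr{\mathrm{Tr}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Id{\mathrm{Id}}
\def\Br{\mathrm{Br}}\def\foc{\mathfrak{foc}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}\def\PSL{\mathrm{PSL}}
\def\ten{\otimes}

\begin{document}

\title[Morita invariants and vertices]{On Morita invariants of blocks and
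a question of Puig on vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two blocks of finite groups which are Morita equivalent over a
complete discrete valuation ring of characteristic zero have the same
generalised decomposition matrix, up to basic sets, the order of rows and
columns, signs, and roots of unity. No hypothesis on the source of the
equivalence is needed. The result holds for every perfect isometry, and has a
version for stable equivalences of Morita type. We also give a negative answer,
for every odd prime $p$, to Puig's question whether the order of a vertex of a
simple module bounds the defect of its block: the group $C_p\times C_p$ is a
vertex of simple modules in blocks of arbitrarily large defect.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $\CO$ a complete discrete valuation ring with
algebraically closed residue field $k$ of characteristic $p$. We assume that its
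field of fractions $K$ has characteristic zero and is large enough for the
groups considered. Let $G$, $H$ be finite groups and $B=\CO Gb$, $C=\CO Hc$
block algebras, with defect groups $P$, $Q$ and fusion systems $\CF$, $\CG$.

This paper is about the local information which can be read off from the modules
of a block. Boltje, Kessar and Linckelmann \cite{BKL} describe the part of
$\Pic(B)$ given by bimodules with endopermutation source in terms of $\CF$. They
point out in \cite[Remark 1.7]{BKL} that for an arbitrary Morita equivalence it
is not even known whether $P\cong Q$. This holds over $\CO$ if $B$ is nilpotent
\cite{RoSc,Weiss,Puigbook}, and it fails over $k$ for $p=2$ \cite{GMR}.
Equivalences with endopermutation source are compatible with generalised
decomposition numbers by work of Huang and Zhou (see the introduction of
\cite{Huang}). Our first results give such a compatibility with no assumption on
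the source.

A \emph{Brauer element} of $B$ is a pair $(u,e)$, where $u$ is a $p$-element of
$G$ and $e$ is a block of $\CO C_G(u)$ whose Brauer correspondent in $G$ is $b$.
It is \emph{nontrivial} if $u\neq 1$. Fix a root of unity $\zeta\in\CO$ whose
order is a nontrivial power of $p$ divisible by $|G|_p$ and $|H|_p$, and set
$R=\Z[\zeta]$. For $\varphi\in\IBr(e)$, the generalised decomposition numbers
$d^u_{\chi\varphi}$ form a column
$$d^u_\varphi=\sum_{\chi\in\Irr(B)}d^u_{\chi\varphi}\,\chi\ \in\
R\ten_\Z\Z\Irr(B)\ .$$
Let $L(u,e)$ be the $\Z$-span of these columns. The standard Hermitian form
makes $L(u,e)$ a positive definite $\Z$-lattice, whose Gram matrix is the Cartan
matrix of $e$. Choosing a $\Z$-basis of $L(u,e)$ amounts to choosing a basic set
for $e$. We set
$$X_B=\bigoplus_{(u,e)}L(u,e)\ ,\qquad
X_B^0=\bigoplus_{(u,e),\ u\neq 1}L(u,e)\ ,$$
with $(u,e)$ running over representatives of the conjugacy classes of Brauer
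elements. These sums are orthogonal. A positive definite lattice is in a unique
way an orthogonal sum of orthogonally indecomposable sublattices, which we call
its \emph{components}. Each component of $X_B$ lies in a single $L(u,e)$.

Every Morita equivalence and every derived equivalence over $\CO$ induces a
perfect isometry \cite{Broue}. We extend such maps $K$-linearly.

\begin{thm}\label{thm:perfect}
Let $I:\Z\Irr(C)\to\Z\Irr(B)$ be a perfect isometry. There is a bijection
$Y\mapsto Y'$ from the components of $X_C$ to the components of $X_B$, and there
are $\varepsilon_Y\in\langle\zeta\rangle$, such that
$$I(Y)=\varepsilon_Y\,Y'$$
for all $Y$. In particular, for suitable basic sets, the generalised
decomposition matrices of $B$ and $C$ differ only by a signed permutation of the
rows, a permutation of the columns, and multiplication of columns by powers of
$\zeta$.
\end{thm}

\begin{thm}\label{thm:stable}
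Let $M$ be a $(B,C)$-bimodule inducing a stable equivalence of Morita type, and
let $I:\Z\Irr(C)\to\Z\Irr(B)$ be induced by $M\ten_C-$. There is a bijection
$Y\mapsto Y'$ from the components of $X^0_C$ to those of $X^0_B$ such that $I$
maps $Y$ isometrically onto $\varepsilon_YY'$ for some
$\varepsilon_Y\in\langle\zeta\rangle$. In particular, the direct sum of the
Cartan matrices of the nontrivial Brauer elements, taken up to integral
congruence, is invariant under stable equivalences of Morita type.
\end{thm}

Sambale \cite[Question A]{SaCartan} has asked whether the lattice defined by the
Cartan matrix of a block can be orthogonally decomposable. We know of no block
for which it is. Where it is not, Theorem \ref{thm:perfect} matches Brauer
elements. Denote by $\CR(\CF)$ the ring of $\CF$-stable generalised characters
of $P$, and by $\foc(\CF)$ the focal subgroup.

\begin{cor}\label{cor:fusion}
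Let $I:\Z\Irr(C)\to\Z\Irr(B)$ be a perfect isometry. Suppose that the lattices of
all nontrivial Brauer elements of $B$ and of $C$ are orthogonally
indecomposable.
\begin{enumerate}[{\rm (i)}]
\item There is a bijection $(v,f)\mapsto(u,e)$ from the conjugacy classes of
Brauer elements of $C$ to those of $B$ such that $I(L(v,f))=\varepsilon L(u,e)$
for some $\varepsilon\in\langle\zeta\rangle$. The blocks $e$ and $f$ have
integrally congruent Cartan matrices, the same number of simple modules, and the
same defect.
\item This bijection induces a ring isomorphism $\CR(\CF)\cong\CR(\CG)$, and we
have $P/\foc(\CF)\cong Q/\foc(\CG)$.
\end{enumerate}
In particular, for $B=C$, the whole group $\Pic(B)$ acts on the ring
$\CR(\CF)$.
\end{cor}

These results are proved in Section \ref{sec:perfect}.

\begin{rem}\label{rem:earlier}
Theorem \ref{thm:perfect} is an analogue for blocks of Glauberman's class sum
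correspondence for integral group rings (see \cite{Passman}). It was known that
a perfect isometry relates the two generalised decomposition matrices by some
invertible matrix over $\CO$. See \cite{SaSurvey} for this and for the case of
nilpotent blocks. The new observation is that this matrix has entries in $R$, so
that it is an isometry of positive definite lattices. It is then controlled by
the arguments of Eichler and Kneser on orthogonal decompositions, and of Kitaoka
on scalar extension \cite{Kitaoka}. We give the version we need, with a proof,
in Section \ref{sec:lattices}.
\end{rem}

Our last result goes in the opposite direction. By Kn\"orr's theorem
\cite{Knorr}, a vertex of a simple module contains its centraliser in some
defect group of its block. By a theorem of Erdmann \cite{Ecyclic}, a block
having a simple module with a cyclic vertex has that vertex as a defect group.
Puig asked whether, for $p$ odd, the order of the defect group is always bounded
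in terms of the order of the vertex of any one simple module; see
\cite{Zhang,DM}. The prime $2$ is excluded because of Erdmann's examples with
dihedral defect groups \cite{Edihedral}. Zhang \cite{Zhang} reduced the question
to quasi-simple groups, and Danz and M\"uller \cite{DM} obtained positive
answers for groups related to the symmetric groups. The answer is negative for
every odd prime.

\begin{thm}\label{thm:vertex}
Let $p$ be odd, let $a\geq 2$, and let $q$ be a prime power such that
$(q-1)_p=p^a$. The principal block of $k\PSL_p(q)$ has defect groups of order
$p^{a(p-1)}$, and it has a simple module with vertex $C_p\times C_p$.
\end{thm}

By Dirichlet's theorem there is such a $q$ for every $a$. By \cite{Ecyclic}, no
smaller vertex could give a counterexample. Theorem \ref{thm:vertex} is proved
in Sections \ref{sec:transfer} and \ref{sec:vertex}.

\begin{rem}\label{rem:feit}
Feit's conjecture states that, for a given vertex, only finitely many modules
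are sources of simple modules. Puig's finiteness conjecture for source algebras
gives this for blocks of bounded defect. Thus a positive answer to Puig's
question would have reduced Feit's conjecture for odd $p$ to blocks of bounded
defect \cite{DM}, where a proof of Donovan's conjecture has recently been
announced \cite{OAI}. Theorem \ref{thm:vertex} shows that this reduction fails
already for the vertex $C_p\times C_p$.
\end{rem}

\begin{rem}\label{rem:open}
We do not settle whether Morita equivalent blocks over $\CO$ have isomorphic
defect groups. Perfect isometries alone cannot decide this; see Example
\ref{exa:nilpotent}. We have not been able to remove the indecomposability
hypothesis from Corollary \ref{cor:fusion}, and we do not decide Feit's
conjecture. Theorems \ref{thm:perfect}, \ref{thm:stable} and \ref{thm:vertex}
are unconditional.
\end{rem}

\section{Lattices over cyclotomic integers}\label{sec:lattices}

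A \emph{lattice} is a free abelian group $L$ of finite rank with a positive
definite symmetric bilinear form with values in $\Q$. We call $(v,v)$ the norm
of $v$. For $t>0$, let $L_{<t}$ be the subgroup generated by the vectors of norm
less than $t$, and set
$$S(L)=\{v\in L\setminus\{0\}\ |\ v\notin L_{<(v,v)}\}\ .$$
We regard $S(L)$ as a graph, joining two vectors if they are not orthogonal.

\begin{lem}[Eichler, Kneser]\label{lem:eichler}
The set $S(L)$ generates $L$. The sublattices spanned by the connected
components of $S(L)$ are orthogonally indecomposable, and $L$ is their
orthogonal sum. Every orthogonal summand of $L$ is a sum of some of them.
\end{lem}

\begin{proof}
The set of norms is discrete, so the first statement follows by induction on the
norm. Hence $L$ is the orthogonal sum of the stated sublattices. Suppose that
$L=L_1\perp L_2$. If $v=v_1+v_2$ with $0\neq v_i\in L_i$, then $v_1$, $v_2$ are
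shorter than $v$. Thus $L_{<t}=(L_1)_{<t}\oplus(L_2)_{<t}$ for all $t$, and
$S(L)=S(L_1)\cup S(L_2)$. No edge joins $S(L_1)$ to $S(L_2)$. The remaining
statements follow.
\end{proof}

The form on $L$ extends to a Hermitian form $h$ on $RL=R\ten_\Z L$. Let
$\tau:\Q(\zeta)\to\Q$ be the trace divided by $[\Q(\zeta):\Q]$. Then
$\tau\circ h$ makes $RL$ a lattice. We write $N(x)=\tau(h(x,x))$, so that
$N(\zeta^jv)=(v,v)$ for $v\in L$.

\begin{lem}\label{lem:pure}
We have $S(RL)=\{\zeta^jv\ |\ j\in\Z,\ v\in S(L)\}$.
\end{lem}

\begin{proof}
Call $x\in RL$ \emph{pure} if $x=\zeta^jv$ for some $j$ and some $v\in L$. We
claim that every $x$ which is not pure lies in $R\cdot L_{<N(x)}$.

Let $p^n$ be the order of $\zeta$ and set $\omega=\zeta^{p^{n-1}}$. We have
$\tau(\zeta^m)=0$ unless $\zeta^m\in\langle\omega\rangle$, and
$\tau(\omega^i)=-1/(p-1)$ if $\omega^i\neq1$. Thus $RL$ is the orthogonal sum of
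the sublattices $\zeta^j\Z[\omega]L$, $0\leq j<p^{n-1}$.

Suppose first that $0\neq x$ lies in one of these. Write
$x=\zeta^j\sum_{i=0}^{p-1}\omega^iv_i$ with $v_i\in L$. The values of $\tau$
give
\begin{equation}\label{eq:norm}
N(x)=\frac{1}{p-1}\sum_{i<i'}N(v_i-v_{i'})\ .
\end{equation}
Join $i$, $i'\in\{0,\dots,p-1\}$ if $N(v_i-v_{i'})<N(x)$. If this graph is
connected, then all $v_i-v_0$ lie in $L_{<N(x)}$, and so
$x=\zeta^j\sum_i\omega^i(v_i-v_0)$ lies in $R\cdot L_{<N(x)}$. Otherwise
$\{0,\dots,p-1\}$ is the disjoint union of nonempty sets $J$, $J'$ such that
$N(v_i-v_{i'})\geq N(x)$ for all $i\in J$, $i'\in J'$. Since $|J||J'|\geq p-1$,
equation \eqref{eq:norm} forces $|J||J'|=p-1$, and it forces all its other terms
to vanish. So we may assume that $J=\{i\}$ and that the $v_{i'}$ with
$i'\in J'$ all equal one vector $w$. Then $x=\zeta^j\omega^i(v_i-w)$ is pure.

If $x$ has at least two nonzero summands in the orthogonal decomposition above,
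then each of them is shorter than $x$, hence lies in $R\cdot L_{<N(x)}$ by the
case just treated. This proves the claim.

The claim implies that $(RL)_{<t}=R\cdot L_{<t}$ for all $t$, and that the
elements of $S(RL)$ are pure. Since $1$ is part of a $\Z$-basis of $R$, we have
$\zeta^jv\in R\cdot L_{<t}$ if and only if $v\in L_{<t}$. The result follows.
\end{proof}

\begin{pro}\label{pro:isometry}
Let $L$, $L'$ be lattices and $U:RL\to RL'$ an $R$-linear bijection preserving
the Hermitian forms. There is a bijection $Y\mapsto Y'$ from the components of
$L$ to those of $L'$ such that $U(Y)=\varepsilon_YY'$ for some
$\varepsilon_Y\in\langle\zeta\rangle$.
\end{pro}

\begin{proof}
The map $U$ preserves $N$, hence sends $S(RL)$ onto $S(RL')$. By Lemma
\ref{lem:pure}, for $v\in S(L)$ we can write $U(v)=\varepsilon(v)v'$ with
$\varepsilon(v)\in\langle\zeta\rangle$ and $v'\in S(L')$. If $v$, $w\in S(L)$
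are not orthogonal, then
$$0\neq(v,w)=\varepsilon(v)\varepsilon(w)^{-1}(v',w')\ .$$
Thus $(v',w')\neq 0$, and $\varepsilon(v)\varepsilon(w)^{-1}$ is rational, hence
equal to $\pm1$. By Lemma \ref{lem:eichler}, every component $Y$ of $L$
satisfies $U(Y)\subseteq\varepsilon_YY'$ for some component $Y'$ of $L'$ and
some $\varepsilon_Y\in\langle\zeta\rangle$. Similarly,
$U^{-1}(Y')\subseteq\varepsilon'Y''$ for a component $Y''$ of $L$ and some
$\varepsilon'\in\langle\zeta\rangle$. Then
$Y\subseteq\varepsilon_Y\varepsilon'Y''$, which forces $Y''=Y$ and
$\varepsilon_Y\varepsilon'=\pm1$. Hence $U(Y)=\varepsilon_YY'$. By symmetry,
$Y\mapsto Y'$ is a bijection.
\end{proof}

\section{Proofs of Theorems \ref{thm:perfect}, \ref{thm:stable} and Corollary
\ref{cor:fusion}}\label{sec:perfect}

We use the following standard facts (see \cite{Navarro,LiBook}). The numbers
$d^u_{\chi\varphi}$ lie in $R$. The columns $d^u_\varphi$ form a $K$-basis of
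$K\ten_\Z\Z\Irr(B)$. Their Hermitian Gram matrix is the direct sum of the Cartan
matrices of the blocks $e$, and its determinant is a power of $p$. In
particular, the $R$-span of $X_B$ can be identified with $RX_B=R\ten_\Z X_B$ as
a Hermitian lattice. The lattice $L(1,b)$ is spanned by the characters of the
projective $B$-modules.

For $x\in B$ we set $[x]=\sum_{\chi\in\Irr(B)}\chi(x)\chi$, and similarly for
$C$.

\begin{lem}\label{lem:span}
The $\CO$-span $\CO X_B$ of $X_B$ is equal to $\{[x]\ |\ x\in B\}$.
\end{lem}

\begin{proof}
Let $g\in G$ have $p$-part $u$ and $p'$-part $s$. Brauer's second main theorem
gives $[gb]=\sum_e\sum_{\varphi\in\IBr(e)}\varphi(s)d^u_\varphi$, and the values
$\varphi(s)$ lie in $\CO$. Conversely, if $j$ is a primitive idempotent of
$\CO C_G(u)e$ corresponding to $\varphi$, then $d^u_\varphi=[ujb]$.
\end{proof}

\begin{lem}\label{lem:integral}
Let $T:\Z\Irr(C)\to\Z\Irr(B)$ be a group homomorphism such that
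$T(\CO X_C)\subseteq\CO X_B$. Then $T(RX_C)\subseteq RX_B$.
\end{lem}

\begin{proof}
Let $y\in X_C$ and write $T(y)=\sum a^u_\varphi d^u_\varphi$ with
$a^u_\varphi\in\CO$. The coordinates of $T(y)$ in the basis $\Irr(B)$ lie in
$R$, and hence so do its Hermitian products with all the $d^u_\varphi$. The
inverse of the Gram matrix has entries in $\Z[1/p]$, so $a^u_\varphi\in R[1/p]$.
Since $(1-\zeta)$ is the only prime ideal of $R$ containing $p$, we have
$R[1/p]\cap\CO=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Set $\mu(g,h)=\sum_{\psi\in\Irr(C)}I(\psi)(g)\psi(h)$. Since $I$ is perfect,
$\mu(g,h)$ is divisible in $\CO$ by $|C_G(g)|$ and by $|C_H(h)|$. For $h\in H$,
the element $I([hc])$ is the class function $g\mapsto\mu(g,h)$. Its coefficient
at $\chi\in\Irr(B)$ is
$$\sum_g\frac{\mu(g,h)}{|C_G(g)|}\,\chi(g^{-1})\ ,$$
where $g$ runs over representatives of the conjugacy classes of $G$. Thus
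$I([hc])=[x]$ for some $x\in B$. By Lemmas \ref{lem:span} and
\ref{lem:integral} we have $I(RX_C)\subseteq RX_B$. The same argument applies to
$I^{-1}$. Since $I$ is given by a signed permutation matrix, it restricts to an
isometry $RX_C\to RX_B$ of Hermitian lattices. Proposition \ref{pro:isometry}
gives the first statement.

For the second, choose a $\Z$-basis of every component $Y$ of $X_C$, and take
its image under $\varepsilon_Y^{-1}I$ as a basis of $Y'$. By Lemma
\ref{lem:eichler}, these bases combine to bases of the lattices $L(v,f)$ and
$L(u,e)$, that is, to basic sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $I'$ be the map induced by $M^*\ten_B-$. It is the transpose of $I$, by
adjunction. Let $x\in B$. Since $M$ is finitely generated projective as a right
$C$-module, left multiplication by $x$ on $M$ is represented by a square matrix
over $C$. If $y$ is the sum of its diagonal entries, then $I(\psi)(x)=\psi(y)$
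for all $\psi\in\Irr(C)$; that is, $I'([x])=[y]$. The same argument applies to
$M^*$. By Lemmas \ref{lem:span} and \ref{lem:integral} we have
$I'(RX_B)\subseteq RX_C$ and $I(RX_C)\subseteq RX_B$.

Both functors preserve projective modules. So $I'(L(1,b))\subseteq L(1,c)$, and
hence $I$ maps the orthogonal complement $RX_C^0$ of $L(1,c)$ in $RX_C$ into
$RX_B^0$. Similarly, $I'(RX_B^0)\subseteq RX_C^0$.

We have $M^*\ten_BM\cong C\oplus W$ for a projective bimodule $W$. The map
induced by $W\ten_C-$ is a sum of maps $\psi\mapsto\langle\psi,\Phi\rangle\Phi'$,
where $\Phi$, $\Phi'$ are characters of projective $C$-modules. It therefore
vanishes on $RX_C^0$. Thus $I'I$ is the identity on $RX_C^0$, and similarly
$II'$ is the identity on $RX_B^0$. As $I'$ is the transpose of the integral
matrix $I$, it follows that $I:RX_C^0\to RX_B^0$ is a bijective isometry. Apply
Proposition \ref{pro:isometry}.
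\end{proof}

Let $i\in B^P$ be a source idempotent defining $\CF$. For $u\in P$, let $e_u$ be
the block of $\CO C_G(u)$ determined by $\Br_{\langle u\rangle}(i)$. The map
$u\mapsto(u,e_u)$ identifies the $\CF$-conjugacy classes of elements of $P$ with
the conjugacy classes of Brauer elements of $B$. For a function
$\lambda:P\to K$ which is constant on $\CF$-classes, let $T_\lambda$ be the
endomorphism of $K\ten_\Z\Z\Irr(B)$ acting on $L(u,e_u)$ as multiplication by
$\lambda(u)$.

\begin{lem}\label{lem:star}
The map $T_\lambda$ preserves $\Z\Irr(B)$ if and only if
$\lambda\in\CR(\CF)$.
\end{lem}

\begin{proof}
The transpose of $T_\lambda$ sends $\chi$ to the class function $\lambda*\chi$
with generalised decomposition numbers $\lambda(u)d^u_{\chi\varphi}$. If
$\lambda\in\CR(\CF)$, then $\lambda*\chi\in\Z\Irr(B)$ by the theorem of Brou\'e
and Puig \cite{BrPu}.

Conversely, suppose that $T_\lambda$ has an integral matrix. For
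$\psi\in\Z\Irr(B)$, the function $\psi_i:u\mapsto\psi(ui)$ is a generalised
character of $P$. We use two standard properties of source idempotents (see
\cite{LiBook}): we have $[ui]\in L(u,e_u)$ for all $u\in P$, and $k\ten_\CO iBi$
has a simple module of dimension prime to $p$. The first gives
$(\lambda*\chi)_i=\lambda\cdot\chi_i$ for all $\chi\in\Irr(B)$. By the second
and the surjectivity of the decomposition map, we can choose $\chi$ with
$\chi(i)$ prime to $p$.

The ring $\Z_{(p)}\ten_\Z\Z\Irr(P)$ is local, and $\chi_i$ is a unit in it
because its degree is prime to $p$. Hence $\lambda$ lies in this ring; that is,
$\langle\lambda,\theta\rangle\in\Z_{(p)}$ for all $\theta\in\Irr(P)$. The values
of $\lambda$ are eigenvalues of an integral matrix, so
$|P|\langle\lambda,\theta\rangle$ is an algebraic integer. It follows that
$\langle\lambda,\theta\rangle\in\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fusion}]
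A perfect isometry maps $L(1,c)$ onto $L(1,b)$ \cite{Broue}. By the hypothesis,
the remaining components of $X_C$ and $X_B$ are the lattices of the nontrivial
Brauer elements. So Theorem \ref{thm:perfect} yields the bijection in (i). The
number of simple modules of $e$ is the rank of $L(u,e)$, and the order of a
defect group of $e$ is the largest elementary divisor of its Gram matrix. This
proves (i).

Regard the bijection as a map $\beta$ from $\CG$-classes to $\CF$-classes. Then
$I^{-1}T_\lambda I=T_{\lambda\circ\beta}$. By Lemma \ref{lem:star}, the map
$\lambda\mapsto\lambda\circ\beta$ is a ring isomorphism
$\CR(\CF)\cong\CR(\CG)$. It preserves degrees because $\beta(1)=1$. A unit of
finite order in $\CR(\CF)$ has norm $1$, hence is a linear character up to sign.
The units of finite order and degree $1$ therefore form the group
$\Hom(P/\foc(\CF),K^\times)$, and (ii) follows. The last statement holds since
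$\beta$ is compatible with composition of perfect isometries.
\end{proof}

\section{Modules which are projective over an abelian maximal subgroup}
\label{sec:transfer}

From now on $p$ is odd. Let $\xi$ be a primitive $p$-th root of unity. Then
$\Z_p[\xi]$ is a discrete valuation ring with uniformiser $\pi=\xi-1$ and
residue field $\F_p$. For $m\geq2$ set
$$A=\Z_p[\xi]/(\pi^m)\ ,\qquad D=A\rtimes\langle\sigma\rangle\ ,$$
where $\sigma$ has order $p$ and acts as multiplication by $\xi$. Set
$Z=\pi^{m-1}A$, a group of order $p$.

\begin{lem}\label{lem:D}
Let $w\in D\setminus A$ and $V=C_D(w)$. Then
$V=\langle w\rangle\times Z\cong C_p\times C_p$. The group $N_D(V)/V$ has order
$p$, and a generator centralises $Z$ and sends $w$ to $wz$ for some
$1\neq z\in Z$.
\end{lem}

\begin{proof}
The element $w$ acts on $A$ as a primitive $p$-th root of unity $\xi^j$. The sum
of the powers of $\xi^j$ is zero, so $w^p=1$. As $\xi^j-1$ is a uniformiser, we
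have $C_A(w)=Z$. An element $t\in A$ normalises $V$ if and only if
$[w,t]\in V\cap A=Z$, that is, if and only if $t\in\pi^{m-2}A$. Since $D=VA$,
the statement follows.
\end{proof}

The proof of the next result uses a transfer in cohomology, in the spirit of
Benson's results on varieties and induction \cite{BensonInd}. For the standard
facts on varieties of modules see \cite[Chapter 5]{Benson}.

\begin{pro}\label{pro:transfer}
Let $X$ be an indecomposable finite-dimensional $kD$-module such that
$\Res^D_A(X)$ is projective. Then $X$ is relatively $C_D(w)$-projective for some
$w\in D\setminus A$.
\end{pro}

\begin{proof}
Let $\CV$ be a set of representatives of the conjugacy classes of the subgroups
$C_D(w)$, $w\in D\setminus A$. Every elementary abelian subgroup of $D$ lies in
$A$ or in a conjugate of some $V\in\CV$.

For $V=\langle w\rangle\times Z$ in $\CV$, choose surjective homomorphisms
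$V\to\F_p$ with kernels $\langle w\rangle$ and $Z$. Let $x_V$,
$y_V\in H^2(V,k)$ be their respective Bocksteins. By Lemma \ref{lem:D}, the
conjugates of $x_V$ under $N_D(V)/V$ are the $p$ classes $x_V+ty_V$,
$t\in\F_p$. Set
$$\eta=\sum_{V\in\CV}\Tr_V^D(x_V^{p-1})\ \in\ H^{2p-2}(D,k)\ .$$
The transfer to an elementary abelian $p$-group from a proper subgroup is zero
on cohomology with coefficients in $k$. Hence the Mackey formula gives, for
every $V\in\CV$,
$$\Res^D_V(\eta)=\sum_{t\in\F_p}(x_V+ty_V)^{p-1}=-y_V^{p-1}\ .$$
In particular $\eta\neq0$. Let $L_\eta$ be the kernel of a surjection
$\Omega^{2p-2}(k)\to k$ representing $\eta$.

We claim that $L_\eta\ten_kX$ is projective. Its restriction to $A$ is
projective by the hypothesis. Let $V\in\CV$. The variety of $\Res^D_V(L_\eta)$
is the zero set of $y_V$, which is the image of the variety of the subgroup $Z$.
Since $Z\leq A$, the module $\Res^D_Z(X)$ is projective. So by the theorem of
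Avrunin and Scott, the variety of $\Res^D_V(X)$ meets this image only in zero.
The variety of a tensor product is the intersection of the varieties of its
factors, and hence $\Res^D_V(L_\eta\ten_kX)$ is projective. Chouinard's theorem
now proves the claim.

It follows that $\Omega^{2p-2}(k)\ten_kX\to X$ is an isomorphism in the stable
category. In other words, the image $\eta_X$ of $\eta$ in the Tate algebra
$\widehat{\mathrm{Ext}}{}^*_{kD}(X,X)$ is invertible. By Frobenius reciprocity,
$$\Id_X=\eta_X^{-1}\eta_X=\sum_{V\in\CV}
\Tr_V^D\bigl(\Res^D_V(\eta_X^{-1})\cdot(x_V^{p-1})_X\bigr)$$
in the stable endomorphism algebra of $X$. An endomorphism which factors through
a projective module is a relative trace from the trivial subgroup. Therefore
$\Id_X$ lies in the sum of the ideals $\Tr_V^D(\End_{kV}(X))$, $V\in\CV$, of
$\End_{kD}(X)$. This algebra is local, so one of these ideals contains $\Id_X$.
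Higman's criterion completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:vertex}}\label{sec:vertex}

We keep the hypotheses of Theorem \ref{thm:vertex} and set $G=\PSL_p(q)$,
regarded as a normal subgroup of $\PGL_p(q)$. Let $A$ be the image in $G$ of the
group $\tilde A$ of diagonal matrices of determinant $1$ and $p$-power order.
Let $\sigma$ be the image of the permutation matrix of a $p$-cycle; this matrix
has determinant $1$ since $p$ is odd.

\begin{lem}\label{lem:sylow}
The group $D=A\rtimes\langle\sigma\rangle$ is a Sylow $p$-subgroup of $G$, of
order $p^{a(p-1)}$. It is the group considered in Section \ref{sec:transfer},
with $m=a(p-1)-1$.
\end{lem}

\begin{proof}
We have $(q^j-1)_p=p^a$ for $1\leq j<p$ and $(q^p-1)_p=p^{a+1}$. The centre of
$\SL_p(q)$ has order $p$. Hence $|G|_p=p^{a(p-1)}$. The group $\tilde A$ is
isomorphic to the group of vectors in $(\Z/p^a\Z)^p$ with coordinate sum zero,
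and $\sigma$ permutes the coordinates cyclically. So $|A|=p^{a(p-1)-1}$. As a
$\Z_p\langle\sigma\rangle$-module, $\tilde A$ is generated by $(1,-1,0,\dots,0)$
and annihilated by $1+\sigma+\dots+\sigma^{p-1}$. Thus its quotient $A$ is a
cyclic $\Z_p[\xi]$-module of order $p^m$.
\end{proof}

\begin{lem}\label{lem:cuspidal}
The principal block of $k\GL_p(q)$ has a simple module $S$ on which the centre
acts trivially, such that the restriction to $A$ of the $k\PGL_p(q)$-module $S$
is projective.
\end{lem}

\begin{proof}
Let $T\cong\F_{q^p}^\times$ be a Coxeter torus of $\GL_p(q)$, and let $\theta$
be a linear character of $T$ of order $p^{a+1}$. Then $\theta^q\neq\theta$.
Since $p$ is prime, $\theta$ is in general position. Hence the Deligne--Lusztig
character $R_T(\theta)$ is, up to sign, a cuspidal irreducible character $\chi$.
Let $S$ be the reduction to $k$ of an $\CO$-free module with character $\chi$.

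Let $M_n\leq\GL_n(q)$ be the group of matrices with last row $(0,\dots,0,1)$.
Let $U_n$ be the upper unitriangular group and $\psi_n$ a nondegenerate linear
character of $U_n$. By a theorem of Gelfand \cite{Gelfand}, the restriction of
$\chi$ to $M_p$ is $\Ind_{U_p}^{M_p}(\psi_p)$.

Over $k$, the module $\Ind_{U_n}^{M_n}(\psi_n)$ is projective, because $U_n$ is
a $p'$-group. It is also simple, as is well known (cf.\ \cite{James}). Indeed,
for $n\geq2$ we have $M_n=E\rtimes\GL_{n-1}(q)$, where $E\cong\F_q^{n-1}$ is a
$p'$-group. The stabiliser in $M_n$ of $\psi_n|_E$ is $E\rtimes M_{n-1}$.
Simplicity thus follows from Clifford's theorem by induction on $n$. Comparing
Brauer characters, we see that the restriction of $S$ to $M_p$ is simple and
projective. In particular, $S$ is simple.

The centre of $\GL_p(q)$ acts on $S$ by the reduction of a character of
$p$-power order, hence trivially. The group $M_p$ maps injectively to
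$\PGL_p(q)$, and its image contains the images of all diagonal matrices. So
$\Res_A(S)$ is projective.

Finally, as $\theta$ has $p$-power order, $R_T(\theta)$ agrees on $p$-regular
elements with $R_T(1)$, which is an integral combination of unipotent
characters. Since $p$ divides $q-1$, all unipotent characters of $\GL_p(q)$ lie
in the principal block, by Fong and Srinivasan \cite{FS}. Hence so does $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Let $S$ be as in Lemma \ref{lem:cuspidal}. By Clifford's theorem, $\Res_G(S)$ is
semisimple; let $S_0$ be a simple summand. As a $k\SL_p(q)$-module, $S_0$ lies
in the principal block, since this is the only block covered by the principal
block of $\GL_p(q)$. The centre of $\SL_p(q)$ is a $p$-group, so $S_0$ lies in
the principal block of $kG$. By Lemma \ref{lem:sylow}, this block has the defect
group $D$, of order $p^{a(p-1)}$.

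The restriction of $S_0$ to $A$ is projective. By Proposition
\ref{pro:transfer} and Lemma \ref{lem:D}, every indecomposable summand of
$\Res^G_D(S_0)$ is projective relative to a subgroup isomorphic to
$C_p\times C_p$. Since $S_0$ is a summand of $\Ind_D^G\Res^G_D(S_0)$, a vertex
of $S_0$ is contained in such a subgroup. If the vertex were cyclic, then $D$
would be cyclic by \cite{Ecyclic}, which it is not. Thus the vertex is
isomorphic to $C_p\times C_p$.
\end{proof}

\section{Examples}

\begin{exa}\label{exa:nilpotent}
Let $B=\CO P$ for a finite $p$-group $P$. Every $L(u,e)$ has rank one, and the
generalised decomposition matrix is the character table of $P$. A linear
character $\lambda$ of $P$ gives the element of $\Pic(B)$ which sends $\chi$ to
$\lambda^{-1}\chi$, and this multiplies the column of $u$ by $\lambda(u)$. So
the roots of unity in Theorem \ref{thm:perfect} cannot be omitted. The blocks
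$\CO D_8$ and $\CO Q_8$ are perfectly isometric, since the two groups have the
same character table. Thus the isomorphism in Corollary \ref{cor:fusion} (ii)
need not come from an isomorphism of defect groups.
\end{exa}

\begin{exa}
The lattice $L(u,e)$ is indecomposable if $e$ has one simple module. It is also
indecomposable if $e$ has a defect group whose quotient by $\langle u\rangle$ is
cyclic and nontrivial. Indeed, after dividing the form by the order of $u$ and
changing the basic set, the Cartan matrix becomes $(\delta_{ij}+m)_{i,j}$ with
$m\geq1$. Suppose that its size $l$ is at least $2$, and let $v_1,\dots,v_l$ be
the corresponding basis. There is no vector of norm $1$. So the vectors
$v_i-v_j$, $i\neq j$, of norm $2$ each lie in a component, and hence all lie in
the same one. If that component were proper, its orthogonal complement would be
spanned by $v_1+\dots+v_l$, and the sum of the two would have index $l$ in the
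lattice, which is impossible. Corollary \ref{cor:fusion} therefore applies to
any two blocks all of whose nontrivial Brauer elements are of one of these two
kinds.
\end{exa}

\begin{exa}
Let $W$ be any finite $p$-group, with $p$ odd, and let $S_0$ be the simple module
from Section \ref{sec:vertex}. Its inflation to $\PSL_p(q)\times W$ is a simple
module in the principal block, with vertex $C_p\times C_p\times W$. Hence
Puig's bound fails for every vertex having $C_p\times C_p$ as a direct factor.
\end{exa}

\end{document}
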